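# The effective classification theorem for simple nuclear C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an effective version of the classification theorem for unital simple separable nuclear $\mathcal Z$-stable C\*-algebras satisfying the UCT. Two computable presentations of such algebras are computably isomorphic if and only if their total invariants are computably isomorphic. Unlike in the classical theorem, the Elliott invariant does not suffice, even for Kirchberg algebras. It does suffice under finiteness hypotheses on K-theory. It follows that $\mathcal Z$, the irrational rotation algebras and all unital UCT Kirchberg algebras with finitely generated K-theory are computably categorical. We also prove an effective Kirchberg embedding theorem, answering a question of Eagle, Goldbring, McNicholl and Miller.

## 1. Introduction

Apart from ideals and sequence algebras, our C\*-algebras are nonzero, unital and separable. Homomorphisms are unital \*-homomorphisms unless stated otherwise. Call an algebra *regular* if it is simple, nuclear and $\mathcal Z$-stable, and *classifiable* if it also satisfies the universal coefficient theorem (UCT).

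Classifiable algebras are determined by their Elliott invariant, which consists of K-theory and traces. Their homomorphisms are determined, up to approximate unitary equivalence, by the *total invariant* $\underline KT_u$, which we denote by $\operatorname{Inv}$. See [CGSTW] for these theorems and the many people who contributed to them. We ask when the maps that they provide can be computed.

### Previous results

Computable presentations of C\*-algebras were studied systematically by Fox [Fo]. Eagle and McNicholl [EM] made the functional calculus effective, and Goldbring [Go] gave an effective intertwining argument. To my knowledge, the strongest effective classification results so far are the following.

* Eagle, Goldbring, McNicholl and Miller constructed computable K-theory functors and proved that UHF algebras are *computably categorical*, meaning that any two computable presentations are computably isomorphic [EGMM1].
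* Eagle, Goldbring and McNicholl made Elliott's classification of AF algebras effective [EGM].
* The four authors proved that $\mathcal O_n$ is computably categorical for $2\le n<\infty$ [EGMM3]. They asked whether every computably presented nuclear algebra embeds computably in $\mathcal O_2$ with a computable conditional expectation [EGMM3, Question A]. They proved this for commutative algebras, AF algebras, simple algebras and certain group algebras.

On the negative side, the K-groups of a computably presented algebra need not have computable presentations [EGMM2]. The Elliott invariant can fail to be fully computable even for a classifiable algebra [Ea].

### New results

Computable morphisms of invariants are defined in Section 2. The definition does not require equality in the invariants to be decidable.

**Theorem A.** *Let $A$ be nuclear and satisfy the UCT, let $B$ be regular, and let both be computably presented. An embedding $\varphi:A\to B$ is approximately unitarily equivalent to a computable embedding if and only if $\operatorname{Inv}(\varphi)$ is computable.*

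**Theorem B.** *Let $A$ and $B$ be computably presented classifiable algebras. Every computable isomorphism $\operatorname{Inv}(A)\to\operatorname{Inv}(B)$ is induced by a computable isomorphism $A\to B$. In particular, $A$ and $B$ are computably isomorphic if and only if their total invariants are.*

Both proofs are uniform, given indices for the units and the information whether $B$ has a trace.

**Theorem C.**

1. *Let $A,B$ be as in Theorem B, and suppose that the torsion subgroup of $K_*(A)$ is finite. Suppose also that $K_1(A)$ is finitely generated, or that $K_0(A)$ has dense image in $\operatorname{Aff}T(A)$. Then every computable isomorphism of Elliott invariants is induced by a computable isomorphism $A\to B$.*
2. *There is a UCT Kirchberg algebra with two computable presentations that are not computably isomorphic, although their Elliott invariants are computably isomorphic.*

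**Corollary D.** *Let $A$ be classifiable. Suppose that $K_1(A)$ is finitely generated, that $K_0(A)$ is finitely generated or torsion-free of finite rank, and that $K_0(A)$ separates the traces of $A$. Then $A$ is computably categorical.*

This covers $\mathcal Z$, $\mathcal O_\infty$, every UCT Kirchberg algebra with finitely generated K-theory, the irrational rotation algebras and the Bunce–Deddens algebras. It also recovers the results for UHF algebras and $\mathcal O_n$.

**Theorem E.** *For every computably presented nuclear algebra $A$ there are a computable embedding $j:A\to\mathcal O_2$ and a computable unital completely positive map $E:\mathcal O_2\to A$ with $Ej=\mathrm{id}_A$.*

### Method

The classical uniqueness theorems say that two sufficiently multiplicative maps, agreeing on enough of the invariant, are nearly unitarily conjugate. The difficulty is to compute how much is enough.

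To do this we build, by generators and relations, one algebra $D$ containing two copies of $A$ and witnesses that their invariants agree. The witnesses have sizes bounded in advance. As a result, any two sufficiently good approximate maps into $B$ extend over a given finite stage of $D$. We prove that the two copies of $A$ in $D$ are approximately unitarily equivalent, and we search for a unitary. The stage at which it appears gives the required modulus.

The algebra $D$ need not be simple or nuclear, so the classification theorem does not apply to it. Section 4 proves the uniqueness theorem that we need. We use the classical theory throughout, and we obtain no bounds on running time.

## 2. Computable invariants

### Presentations

A *presentation* of $C$ is a generating sequence. Its *rational points* are the values of \*-polynomials over $\mathbb Q(i)$ in the generators. The presentation is *c.e.* if the true statements $\|f\|<r$, with $f$ and $r$ rational, can be computably enumerated. It is *computable* if the same also holds for the statements $\|f\|>r$.

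A point is computable if rational approximations to it of any requested precision can be computed. A contractive linear map is computable if it takes rational points uniformly to computable points. We use the computable functional calculus [EM] for self-adjoint elements. For c.e. presentations it is obtained by polynomial approximation on an interval containing the spectrum.

The unit is always a computable point, which settles a question raised in [EM]. Indeed, if $a$ is rational and $\|1-a\|<1/2$, then $1-(1-a)^n$ is a polynomial in $a$ without constant term, and it lies within $2^{-n}$ of $1$. We therefore count $1$ among the rational points.

We use three known facts.

* **(P1)** The universal algebra on a sequence of contractions, subject to a c.e. set of relations $\|f\|\le r$, is c.e. presented, uniformly in the relations [Fo, Theorem 3.3].
* **(P2)** A c.e. presentation of a simple algebra is computable [Fo, Theorem 3.14].
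* **(P3)** The algebras $\mathcal O_n$, $\mathcal O_\infty$ and $\mathcal Z$ have computable presentations [Fo, Go]. For Cuntz algebras we use the standard generators.

After rescaling its generators, every c.e. presentation has the form in (P1). So c.e. presentations are uniformly closed under matrix amplification, maximal tensor products, computable inductive limits, and adjoining contractions subject to relations. The relations may involve computable points, which are handled by approximation. They may also involve inequalities between matrices, which are handled by adjoining square roots.

A *coded projection* over $C$ is a projection $\chi_{(1/2,\infty)}(f)$, named by a self-adjoint rational matrix $f$ with $\|f^2-f\|<1/4$. A *coded unitary* is a unitary $f(f^*f)^{-1/2}$, named by a rational matrix $f$ with $\|f^*f-1\|<1$ and $\|ff^*-1\|<1$. If $C$ is c.e. presented, the codes form c.e. sets. They name computable points, which are dense among the projections and the unitaries respectively.

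### The total invariant

We recall its three parts from [CGSTW, §§2–3].

**Total K-theory.** $\underline K(C)$ consists of the groups $K_i(C)$ and $K_i(C;\mathbb Z/n)=K_i(C\otimes\mathcal O_{n+1})$ for $n\ge2$, together with the Bockstein operations. There are natural exact sequences
$$K_i(C)\xrightarrow{\,n\,}K_i(C)\xrightarrow{\mu_n}K_i(C;\mathbb Z/n)\xrightarrow{\beta_n}K_{i+1}(C)\xrightarrow{\,n\,}K_{i+1}(C),\tag{1}$$
where $\mu_n$ is induced by $c\mapsto c\otimes1$. Elements are coded by pairs of coded projections or by coded unitaries. For c.e. presentations, the group operations are computable, equality is c.e., and computable homomorphisms induce computable maps. All of this is uniform [EGMM1].

**Traces.** For self-adjoint $h\in M_k(C)$ put $\hat h(\tau)=\sum_j\tau(h_{jj})$. This defines the pairing $\rho:K_0(C)\to\operatorname{Aff}T(C)$. If $C$ has no trace, then $\operatorname{Aff}T(C)=0$. By [CP], every element of $\operatorname{Aff}T(C)$ is $\hat h$ for some $h\in C_{sa}$, and
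$$\|\hat h\|=\inf\{\|g\|:g\in C_{sa},\ \hat g=\hat h\}=\operatorname{dist}\big(h,\ \operatorname{span}\{yz-zy:y,z\in C\}\big).\tag{2}$$
Hence "$\|\hat h\|<r$" is a c.e. condition on computable $h$. Also, every strictly positive $f\in\operatorname{Aff}T(C)$ has the form $\widehat{b^*b}$, as one sees by applying (2) to $f-\|f\|$.

**Algebraic $K_1$.** Let $K^{\rm alg}(C)$ be the quotient of $U_\infty(C)$ by the closure of its commutator subgroup, and write $\langle u\rangle$ for the class of $u$. Thomsen's map $\operatorname{Th}(\hat h)=\langle e^{2\pi ih}\rangle$ has kernel $\overline{\rho(K_0(C))}$. Its image is the kernel of $K^{\rm alg}(C)\to K_1(C)$. Put
$$|g|=\inf\{\|f\|:\operatorname{Th}(f)=g\}\in[0,\infty].$$
Taking a logarithm shows that, for unitaries $u,v\in M_k(C)$ with $\|u-v\|<2$,
$$|\langle u\rangle-\langle v\rangle|\le k\|u-v\|.\tag{3}$$

A morphism $\alpha:\operatorname{Inv}(A)\to\operatorname{Inv}(B)$ consists of homomorphisms on the three parts. It preserves $[1]$, is positive, unital and linear on $\operatorname{Aff}T$, and commutes with all the maps above. It also commutes with certain natural maps $\zeta_n:K_0(\,\cdot\,;\mathbb Z/n)\to K^{\rm alg}$ that lift $\beta_n$. Morphisms are contractive for $\|\cdot\|$ and $|\cdot|$.

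The *Elliott invariant* is $(K_0,[1],K_1,\operatorname{Aff}T,\rho)$. For regular algebras it determines the order on $K_0$.

**Definition 2.1.** A morphism $\alpha$ is *computable* if there are algorithms which

1. from a code for $x\in\underline K(A)$ produce a code for $\alpha(x)$;
2. from a rational $a\in A_{sa}$ and a rational $\varepsilon>0$ produce a rational $b\in B_{sa}$ with $\|\alpha(\hat a)-\hat b\|<\varepsilon$;
3. from a coded unitary $u$ and a rational $\varepsilon>0$ produce a coded unitary $v$ with $|\alpha\langle u\rangle-\langle v\rangle|<\varepsilon$.

For a morphism of Elliott invariants we require item 1 on $K_0$ and $K_1$, and item 2.

By contractivity and (3), the inputs in items 2 and 3 may be arbitrary computable self-adjoint elements and unitaries. A computable homomorphism induces a computable morphism. Approximately unitarily equivalent maps induce the same morphism. This proves the "only if" parts of Theorems A and B.

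## 3. Witnesses of bounded size

We use the classical theorem in the following form.

**Classification theorem** [CGSTW, Theorems A and B]. *Let $A$ be nuclear and satisfy the UCT, and let $B$ be regular. Then $\operatorname{Inv}$ is a bijection from approximate unitary equivalence classes of embeddings $A\to B$ onto the morphisms $\operatorname{Inv}(A)\to\operatorname{Inv}(B)$ that take traces on $B$ to faithful traces on $A$. If $A$ and $B$ are classifiable, every isomorphism of their Elliott invariants is induced by an isomorphism $A\to B$.*

A regular algebra is either purely infinite or has a trace. In the first case it is a Kirchberg algebra and is $\mathcal O_\infty$-stable [KP]. In the second case we call it *finite*. It then has stable rank one and strict comparison by traces [Rø2], and nuclear dimension at most one [CETWW].

For $\mathcal S\in\{\mathcal Z,\mathcal O_\infty,\mathcal O_2\}$, inductive limits of $\mathcal S$-stable algebras are $\mathcal S$-stable. We also use the following fact. Both statements are in [TW].

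**(R)** If $B$ is $\mathcal S$-stable, there are homomorphisms $B\otimes\mathcal S^{\otimes k}\to B$ whose restrictions to $B\otimes1$ converge pointwise to the identity.

A *unitary commutator* is an element $uvu^*v^*$ with $u,v$ unitary.

**Lemma 3.1.** *Let $B$ be regular, and let $w\in M_k(B)$ be a unitary with $\langle w\rangle=0$. Then $w$ is a limit of unitary commutators in $M_k(B)$.*

*Proof.* Replacing $B$ by $M_k(B)$, we may assume $k=1$. By [Rø2, Theorem 2.1] there is a unitary $z\in\mathcal Z$ with $\tau_{\mathcal Z}(z^n)=0$ for all $n\ne0$. Both $w\otimes z$ and $1\otimes z$ have spectrum $\mathbb T$, so they define embeddings $C(\mathbb T)\to B\otimes\mathcal Z$.

Every trace on $B\otimes\mathcal Z$ has the form $\tau\otimes\tau_{\mathcal Z}$, and it pulls back to Haar measure under both embeddings. Moreover $\langle w\otimes z\rangle=\langle1\otimes z\rangle$. The group $K^{\rm alg}(C(\mathbb T))$ is generated by $\langle\mathrm{id}\rangle$ and the image of $\operatorname{Th}$. The groups in $\underline K(C(\mathbb T))$ are generated by $[1]$, $[\mathrm{id}]$ and their images under the maps $\mu_n$. So the two embeddings have the same total invariant.

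By the classification theorem there are unitaries $v_n$ with $v_n(1\otimes z)v_n^*\to w\otimes z$. Hence
$$v_n(1\otimes z)v_n^*(1\otimes z)^*\to w\otimes1.$$
Now apply (R). ∎

**Corollary 3.2.** *If $B$ is regular and computably presented, then "$|\langle w\rangle|<r$" is a c.e. condition on computable unitaries $w\in M_k(B)$.*

*Proof.* By Lemma 3.1 and (3), the condition holds exactly when there are a rational $h\in B_{sa}$, coded unitaries $u,v\in M_k(B)$ and a rational $\delta<1$ such that
$$\|w-uvu^*v^*(e^{2\pi ih}\oplus1_{k-1})\|<\delta\quad\text{and}\quad\|\hat h\|+k\delta<r.\qquad∎$$

In the next lemma, the number of witnesses, their matrix sizes and their norms are all bounded in advance.

**Lemma 3.3.** *There are absolute constants $N,L\in\mathbb N$ such that the following hold for every regular $B$, every $n\ge2$ and every $\varepsilon\in(0,1)$.*

* **(a)** *Nonzero projections over $B$ with the same $K_0$-class are equivalent.*
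* **(b)** *A unitary $w\in M_k(B)$ with $|\langle w\rangle|<\varepsilon/7$ is within $\varepsilon$ of a unitary commutator in $M_k(B)$.*
* **(c)** *If $p,q\in M_k(B)$ are projections with $[p]-[q]\in nK_0(B)$, there is a projection $e\in M_{2k}(B)$ with $p\oplus1_{nk+1}\sim q\oplus e^{\oplus n}\oplus1$.*
* **(d)** *If $w\in M_k(B)$ is a unitary with $[w]\in nK_1(B)$, there are unitaries $g,u,v\in M_k(B)$ with $\|w-uvu^*v^*g^n\|\le1$.*
* **(e)** *If $B$ is finite, $h\in B_{sa}$, $\|h\|\le2$ and $\|\hat h\|<\varepsilon$, there are contractions $y_l,z_l\in B$ with $\|h-L\sum_{l=1}^N(y_lz_l-z_ly_l)\|\le\varepsilon$.*
* **(f)** *If $B$ is finite and $a\in B$ is a positive contraction with $\|\hat a\|<\varepsilon/4$, there is a contraction $y\in B$ with $y^2=0$ and $\|y^*y-a\|\le\varepsilon$.*
* **(g)** *Let $b\in B_+$, $t>0$ and $c=\min(1,(b-t)_+)$. Suppose that $B$ is finite and $\hat c>1/M$, or that $B$ is purely infinite, $c\ne0$ and $M=1$. Then there are $s_1,\dots,s_M\in B$ with $\sum s_l^*s_l=1$ and $\sum s_l^*bs_l\ge t$.*

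*Proof.* (a) This follows from stable rank one in the finite case, and from [Cu] in the purely infinite case.

(b) By (2), choose $h\in B_{sa}$ with $\|h\|<\varepsilon/7$ and $\operatorname{Th}(\hat h)=\langle w\rangle$. Apply Lemma 3.1 to $w(e^{-2\pi ih}\oplus1_{k-1})$, and use $2\pi<7$.

(c) Write $[p]-[q]=nx$. By (a), it suffices to represent $x+k[1]$ by a projection in $M_{2k}(B)$. If $B$ is purely infinite, every class is represented in $B$ [Cu]. If $B$ is finite, then $\|\rho(x)\|\le k/2$. So $k[1]+x$ and $k[1]-x$ are strictly positive on traces, and by strict comparison they are classes of projections. By (a), the direct sum of these projections is equivalent to $1_{2k}$.

(d) In both cases $U(B)\to K_1(B)$ is onto. Choose $g_0\in U(B)$ with $n[g_0]=[w]$, and then $h\in B_{sa}$ with $\langle w\rangle-n\langle g_0\rangle=\operatorname{Th}(\hat h)$. Put $g=(g_0e^{2\pi ih/n})\oplus1_{k-1}$ and apply Lemma 3.1 to $wg^{-n}$.

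(e) By (2), there is $h_0\in B_{sa}$ with $\|h-h_0\|<\varepsilon$ and $\hat h_0=0$. In nuclear dimension at most one, such an element is a limit of sums of a fixed number of commutators $yz-zy$, with $\|y\|\|z\|$ at most a fixed multiple of $\|h_0\|$ ([Ro, Theorem 1.1]; see also [NR]). Since $\|h_0\|\le3$, the claim follows.

(f) For every trace $\tau$, the associated dimension function satisfies
$$d_\tau((a-\varepsilon/2)_+)\le\frac{2\tau(a)}\varepsilon<\frac12<1-\frac{\tau(a)}\varepsilon\le d_\tau((\varepsilon-a)_+).$$
Strict comparison gives $(a-\varepsilon/2)_+\precsim(\varepsilon-a)_+$. So there is $y$ with $y^*y=(a-\varepsilon)_+$ and with $yy^*$ in the hereditary subalgebra generated by $(\varepsilon-a)_+$. Then $y^*y$ and $yy^*$ are orthogonal, so $y^2=0$.

(g) In either case $1\precsim c^{\oplus M}$. So there is a column $s=(s_l)$ with $s^*s=1$ and with $ss^*$ in the hereditary subalgebra generated by $c^{\oplus M}$. Then $s^*b^{\oplus M}s\ge t$. ∎

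## 4. Uniqueness without simplicity of the target

A homomorphism is *full* if the image of every nonzero element generates the target as an ideal.

**Theorem 4.1.** *Let $A$ be nuclear and let $\varphi_0,\varphi_1:A\to D$ be full homomorphisms. They are approximately unitarily equivalent in each of the following cases.*

**(I)** *$D$ is $\mathcal O_2$-stable.*

**(II)** *$D$ is $\mathcal O_\infty$-stable, $A$ satisfies the UCT, and $\underline K(\varphi_0)=\underline K(\varphi_1)$.*

**(III)** *$D$ is $\mathcal Z$-stable and has a trace, $A$ satisfies the UCT, $\underline K(\varphi_0)=\underline K(\varphi_1)$, and the following hold.*

* *(i) $\tau\varphi_0=\tau\varphi_1$ for all $\tau\in T(D)$.*
* *(ii) Every element of $K_1(A)$ is represented by a unitary $u\in M_k(A)$ such that $\varphi_0(u)\varphi_1(u)^*$ is a limit of unitary commutators in $M_k(D)$.*
* *(iii) For every rational $\varepsilon\in(0,1)$ and every positive contraction $a\in D$ with $\|\hat a\|<\varepsilon/4$, there is a contraction $y\in D$ with $y^2=0$ and $\|y^*y-a\|<2\varepsilon$.*

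We use the universal multicoefficient theorem [DL]: if $A$ satisfies the UCT and $I$ is separable, an element of $KL(A,I)$ that acts as zero on total K-theory is zero.

Case (I) is contained in [Ga1, Theorem 3.23]. Case (II) follows from [DL] and the approximate uniqueness theorem in [Ga2, §8]. That theorem implies that full unital homomorphisms from a nuclear algebra to an $\mathcal O_\infty$-stable algebra are approximately unitarily equivalent when their $KL$-classes agree.

For (III) we follow the trace-kernel strategy of [Sc] and [CGSTW]. Put $D_\infty=\ell^\infty(D)/c_0(D)$. Let $J$ be the ideal represented by the sequences $(d_n)$ with $\sup_{\tau\in T(D)}\tau(d_n^*d_n)\to0$, and let $q:D_\infty\to D^\infty=D_\infty/J$ be the quotient map. We need two results, neither of which requires the target to be simple or nuclear.

**(U1)** *Let $D$ be $\mathcal Z$-stable with a trace. Every unitary in $M_k(D^\infty)$ is an exponential. Two homomorphisms from a separable nuclear algebra to $M_k(D^\infty)$ that agree on all traces are unitarily equivalent.*

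This is [CETW, Proposition 2.1 and Theorem 2.2], applied to $M_k(D)$. Their hypothesis, complemented partitions of unity, holds for $\mathcal Z$-stable algebras by [CCEGSTW, Theorem 1.4].

**(U2)** *Let $A$ be nuclear, let $E$ be separable, unital and $\mathcal Z$-stable, and let $I$ be a stable ideal of $E$. Let $\psi_0,\psi_1:A\to E$ be non-unital \*-homomorphisms that induce the same map $A\to E/I$. Suppose that the unital extension of this map to the forced unitization $A\oplus\mathbb C$ is full, and that $[\psi_0,\psi_1]=0$ in $KL(A,I)$. Then $\psi_0$ and $\psi_1$ are approximately unitarily equivalent.*

This is the uniqueness part of the classification of lifts of unitizably full maps [CGSTW, §7].

*Proof of (III).* Regard $D$ as the constant sequences in $D_\infty$.

*Step 1: K-theory of the quotient.* By (U1), $K_1(D^\infty)=0$. By (U1) with domain $\mathbb C^2$, traces separate the elements of $K_0(D^\infty)$. In particular this group is torsion-free.

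Write $D\cong D\otimes\mathcal Z^{\otimes\infty}$. By using a sufficiently distant tensor factor in each coordinate, we see that every separable subset of $D_\infty$ commutes with a unital copy of $\mathcal Z$. There are contractive order zero maps $M_n\to\mathcal Z$ whose value at $1$ has trace arbitrarily close to $1$. So the same argument shows that every separable subset of $D^\infty$ commutes with a unital copy of $M_n$. Hence $K_0(D^\infty)$ is divisible.

By (1), $K_*(D^\infty;\mathbb Z/n)=0$. Therefore the inclusion $J\to D_\infty$ is injective on $K_0$ and on every $K_i(\,\cdot\,;\mathbb Z/n)$.

*Step 2: the difference class.* By (i) and (U1), $q\varphi_0$ and $q\varphi_1$ are conjugate by an exponential. Lift it to a unitary $W\in D_\infty$, and put $\psi_0=\operatorname{Ad}W\circ\varphi_0$ and $\psi_1=\varphi_1$. Then $q\psi_0=q\psi_1$, so the pair induces a map $\kappa:\underline K(A)\to\underline K(J)$.

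The composite of $\kappa$ with $\underline K(J)\to\underline K(D_\infty)$ is $\underline K(\psi_0)-\underline K(\psi_1)=0$. By Step 1, $\kappa$ vanishes except possibly on $K_1(A)$.

*Step 3: $\kappa$ vanishes on $K_1(A)$.* For $u$ as in (ii), $\kappa[u]$ is the class of
$$z=\psi_0(u)\psi_1(u)^*=\big(W\varphi_0(u)W^*\varphi_0(u)^*\big)\big(\varphi_0(u)\varphi_1(u)^*\big)\in1+M_k(J).$$
Both factors are unitary commutators in $M_k(D_\infty)$. For the second factor this follows from (ii).

Given unitaries $v,w$, choose a smooth unitary path $V_t$ from $1$ to $v\oplus v^*$. The path $V_t(w\oplus1)V_t^*(w\oplus1)^*$ runs from $1$ to $vwv^*w^*\oplus1$. The determinant
$$\Delta_\tau(\xi)=\frac1{2\pi i}\int\tau(\xi'(t)\xi(t)^*)\,dt$$
is additive under pointwise products of paths, so it vanishes on this path for every trace $\tau$. Multiplying two such paths gives a path $\xi$ from $1$ to $z\oplus1$, all of whose determinants vanish.

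Now $q\xi$ is a loop. The corresponding element of $K_0(D^\infty)$ under Bott periodicity pairs with each trace $\tau$ to give $\Delta_\tau(q\xi)=0$ [HS]. By Step 1 this element is zero. So, after enlarging the matrices, $q\xi$ is null-homotopic. Lifting the homotopy deforms $\xi$, with its endpoints fixed, into a path of unitaries congruent to $1$ modulo $J$. Thus $[z]=0$ in $K_1(J)$, and $\kappa=0$.

*Step 4: a separable subextension.* Let $a\in J$ be a positive contraction. Applying (iii) in each coordinate, with $\varepsilon$ tending to $0$ sufficiently slowly, gives $y\in J$ with $y^2=0$ and $y^*y=a$. Thus $a$ is equivalent to an element orthogonal to it.

Choose separable subalgebras $E_1\subseteq E_2\subseteq\cdots$ of $D_\infty$ as follows. Let $E_1$ contain $D$ and $W$, and be large enough that the pair $(\psi_0,\psi_1)$ induces the zero map into $\underline K(E_1\cap J)$. This is possible because $\underline K(A)$ is countable and K-theory is continuous. Let $E_{n+1}$ contain a unital copy of $\mathcal Z$ commuting with $E_n$. Let it also contain an element $y$ as above for each member of a dense sequence of positive contractions in $E_n\cap J$.

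Put $E=\overline{\bigcup E_n}$ and $I=E\cap J=\overline{\bigcup(E_n\cap J)}$. Then $E$ is $\mathcal Z$-stable [TW], and $I$ is stable by the Hjelmborg–Rørdam criterion [HR]. By [DL], $[\psi_0,\psi_1]=0$ in $KL(A,I)$.

*Step 5: conclusion.* Since $D\subseteq E$, the map $q\psi_1:A\to E/I$ is full. Hence so is the map $A\oplus\mathbb C\to M_2(E/I)$ given by $(a,\lambda)\mapsto q\psi_1(a)\oplus\lambda1$. By (U2), $\psi_0\oplus0$ and $\psi_1\oplus0$ are approximately unitarily equivalent in $M_2(E)$.

The implementing unitaries asymptotically commute with $1\oplus0$, so their upper left corners are asymptotically unitary. Thus $\varphi_0$ and $\varphi_1$ are approximately unitarily equivalent in $D_\infty$. Unitaries in $D_\infty$ lift to sequences of unitaries in $D$, so the same holds in $D$. ∎

## 5. Computing a modulus of uniqueness

Throughout this section $A$ is nuclear, $B$ is regular, both are computably presented, and $\varphi:A\to B$ is an embedding. We treat three cases together.

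| Case | Hypotheses | $\mathcal S$ |
|---|---|---|
| I | $B=\mathcal O_2$ | $\mathcal O_2$ |
| II | $B$ is purely infinite, $A$ satisfies the UCT, and $\alpha=\operatorname{Inv}(\varphi)$ is computable | $\mathcal O_\infty$ |
| III | $B$ is finite, $A$ satisfies the UCT, and $\alpha=\operatorname{Inv}(\varphi)$ is computable | $\mathcal Z$ |

In each case $B$ is $\mathcal S$-stable. The algorithms below have no access to $\varphi$ itself.

### Tests

Let $F$ be the universal algebra on contractions $x_0,x_1,\dots$. Rescaling the generators of $A$ gives a computable surjection $\pi:F\to A$. Enumerate the rational pairs $(f,r)$ with $\|\pi f\|<r$. Let $A_m$ be the quotient of $F$ obtained by imposing $\|f\|\le r$ for the first $m$ pairs. Then $A=\varinjlim A_m$. In particular, every code over $A$ or $A\otimes\mathcal O_{n+1}$ is already a code over $A_m$ or $A_m\otimes\mathcal O_{n+1}$ for large $m$.

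A *test of level $m$* is a finite list of conditions on a homomorphism $\theta:F\to B$. It always includes

* **(T0)** $\|\theta f\|<r$ for the first $m$ pairs $(f,r)$.

This makes $\theta$ factor through $A_m$. The remaining conditions are of the following kinds, with $\varepsilon$ and $r$ rational.

* **(T1)** $\theta_*x=\alpha(\pi_*x)$, for a coded $x\in\underline K(A_m)$.
* **(T2)** $\|\widehat{\theta h}-\alpha(\widehat{\pi h})\|<\varepsilon$, for a computable $h\in F_{sa}$.
* **(T3)** $|\langle\theta u\rangle-\alpha\langle\pi u\rangle|<\varepsilon$, for a coded unitary $u$ over $A_m$.
* **(T4)** $\|\theta f\|>r$, for a rational $f$ with $\|\pi f\|>r$.

In Case I only (T0) and (T4) are used.

The map $\varphi\pi$ passes every test. The homomorphisms passing a given test form an open set in the topology of pointwise convergence.

Call $\theta$ *rational* if the $\theta(x_i)$ are rational points of norm less than $1$, almost all zero. Rational homomorphisms are dense. For them, passing a test is a c.e. condition, by Section 2 and Corollary 3.2. So, given a test, we can find a rational homomorphism that passes it.

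**Proposition 5.1.** *From $d\in\mathbb N$ one can compute a test with the following property. If $\theta_0$ and $\theta_1$ pass it, there is a unitary $w\in B$ with*
$$\|w\theta_0(x_i)w^*-\theta_1(x_i)\|<2^{-d}\qquad(i\le d).$$

*Proof.* A *configuration* consists of a test $t$, of some level $m$, a c.e. presented algebra $C$, and computable homomorphisms $\iota_0,\iota_1:F\to C$ that factor through $A_m$. Call it *sound* if, whenever $\theta_0,\theta_1$ pass $t$, there are $k$ and a homomorphism
$$\sigma:C\to B'=B\otimes\mathcal S^{\otimes k}\quad\text{with}\quad\sigma\iota_j=\theta_j\otimes1\quad(j=0,1).$$
We do not require $\sigma$ to be computable. Note that $B'\cong B$, so Lemma 3.3 applies to $B'$.

Start with the empty test and the full unital free product $C=F*F$. This configuration is sound. Each of the following moves takes a sound configuration effectively to another one, with a canonical map from the old algebra to the new. We use moves 1–3 in Case I, moves 1–6 in Case II, and all eight in Case III. Below, $\varepsilon\in(0,1)$ is rational.

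1. *Relations.* Raise the level of the test by one, and impose the new relation on both $\iota_0$ and $\iota_1$. Soundness follows from (T0).

2. *Absorption.* Replace $C$ by $C\otimes\mathcal S$. For soundness, replace $\sigma$ by $\sigma\otimes\mathrm{id}$.

3. *Fullness.* Given rational $f\in F$ and $r$ with $0<r<\|\pi f\|$, put $c=\min(1,(f^*f-r^2)_+)$. In Cases I and II, put $M=1$ and add (T4) for $(f,r)$.

   In Case III, $\alpha(\widehat{\pi c})$ is strictly positive, because $\varphi$ is injective and $B$ is simple. So a search finds $M\ge1$ and a rational $b\in B$ with
   $$\|\alpha(\widehat{\pi c})-\widehat{b^*b}-3/M\|<1/M.$$
   Add (T2) for $c$ with tolerance $1/M$. This forces $\widehat{\theta_jc}>1/M$.

   In all cases, for each $j$ adjoin $s_1,\dots,s_M$ with $\sum s_l^*s_l=1$ and $\sum s_l^*\iota_j(f^*f)s_l\ge r^2$. Soundness follows from Lemma 3.3(g).

4. *Projections.* Given a coded projection $p$ over $A_m$, add (T1) for $[p]$. Adjoin a partial isometry from $\iota_0(p)\oplus1$ to $\iota_1(p)\oplus1$. Soundness follows from Lemma 3.3(a).

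5. *Unitaries.* Given a coded unitary $u\in M_k(A_m)$ and $\varepsilon$, add (T3) for $u$ with tolerance $\varepsilon/14$. Adjoin $k\times k$ unitaries $v,w$ with $\|\iota_0(u)\iota_1(u)^*-vwv^*w^*\|\le\varepsilon$. Soundness follows from Lemma 3.3(b).

6. *Coefficients.* Suppose we have coded classes $x\in K_i(A_m;\mathbb Z/n)$ and $y\in K_i(C)$ with
   $$\iota_{0*}x-\iota_{1*}x=\mu_n(y).$$
   Add (T1) for $x$. For maps passing the new test we then have $\mu_n(\sigma_*y)=0$, so $\sigma_*y\in nK_i(B')$ by (1).

   If $y=[p]-[q]$, adjoin a projection $e$ and a partial isometry as in Lemma 3.3(c). If $y=[w]$, adjoin unitaries $g,u,v$ as in Lemma 3.3(d). Those statements give soundness. In the new algebra, $y$ is divisible by $n$.

7. *Traces.* Given a rational $h\in F_{sa}$ with $\|h\|<1$ and $\varepsilon$, add (T2) for $h$ with tolerance $\varepsilon/2$. Adjoin contractions $y_l,z_l$ with
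   $$\Big\|\iota_0(h)-\iota_1(h)-L\sum_{l=1}^N(y_lz_l-z_ly_l)\Big\|\le\varepsilon.$$
   Soundness follows from Lemma 3.3(e).

8. *Small elements.* Given a rational $f\in C$ and $\varepsilon$ with $\|f\|<1$ and $\|\widehat{f^*f}\|<\varepsilon/4$, adjoin a contraction $y$ with $y^2=0$ and $\|y^*y-f^*f\|\le\varepsilon$. Soundness follows from Lemma 3.3(f), applied to $\sigma(f^*f)$.

The input to each move is finite data satisfying a c.e. condition, and it remains valid in all later configurations. By dovetailing we obtain a computable sequence of sound configurations $(t_s,C_s)$ in which every input that ever becomes valid is eventually used, and moves 1 and 2 occur infinitely often. Put $D=\varinjlim C_s$. We verify the hypotheses of Theorem 4.1.

*All cases.* By move 1, the maps $\iota_j$ induce homomorphisms $\varphi_j:A\to D$. By move 2, $D$ is $\mathcal S$-stable. By move 3, the composite of $\varphi_j$ with the map onto any nonzero quotient of $D$ is isometric. So $\varphi_j$ is full.

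*Cases II and III.* Moves 4 and 5 show that $\varphi_0$ and $\varphi_1$ agree on $K_0$ and $K_1$. Let $x\in K_i(A;\mathbb Z/n)$. Then $\beta_n(\varphi_{0*}x-\varphi_{1*}x)=0$, so $\varphi_{0*}x-\varphi_{1*}x=\mu_n(y)$ for some $y\in K_i(D)$. By continuity of K-theory, this equation holds at a finite stage. Move 6 later makes $y$ divisible by $n$, so $\mu_n(y)=0$. Hence $\underline K(\varphi_0)=\underline K(\varphi_1)$.

*Case III.* Soundness, applied to $\theta_0=\theta_1=\varphi\pi$, shows that each $C_s$ has a trace. By compactness, so does $D$. Move 7 gives (i), and move 5 gives (ii). For (iii), given $a$ and $\varepsilon$, choose a rational $f\in D$ with
$$\|f^*f-a\|<\varepsilon,\qquad\|f\|<1,\qquad\|\widehat{f^*f}\|<\varepsilon/4.$$
The last two inequalities hold at a finite stage, by continuity of the norm and (2). Move 8 then supplies $y$.

By Theorem 4.1, $\varphi_0$ and $\varphi_1$ are approximately unitarily equivalent. So there are $s$ and a coded unitary $w\in C_s$ with
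$$\|w\iota_0(x_i)w^*-\iota_1(x_i)\|_{C_s}<2^{-d}\qquad(i\le d).$$
This is a c.e. condition, so we can find such $s$ and $w$. Output $t_s$.

If $\theta_0$ and $\theta_1$ pass $t_s$, then $\sigma(w)$ gives the required strict inequalities for $\theta_0\otimes1$ and $\theta_1\otimes1$. Applying (R) gives them in $B$. ∎

**Proposition 5.2.** *In each of the three cases, one can compute an embedding $A\to B$ that is approximately unitarily equivalent to $\varphi$.*

*Proof.* Let $T_d$ be the union of the tests given by Proposition 5.1 for $0,\dots,d$. Find a rational $\theta_d$ passing $T_d$. Since $\theta_{d+1}$ also passes $T_d$, a search finds a coded unitary $w_d\in B$ with
$$\|w_d\theta_{d+1}(x_i)w_d^*-\theta_d(x_i)\|<2^{-d}\qquad(i\le d).$$
The maps $\operatorname{Ad}(w_0\cdots w_{d-1})\circ\theta_d$ converge on each generator at a computable rate. Their limit is a computable homomorphism $\theta:F\to B$.

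Since $\varphi\pi$ passes every $T_d$, the map $\theta$ is a pointwise limit of unitary conjugates of $\varphi\pi$. It therefore induces an embedding of $A$ with the required properties. ∎

This proves **Theorem A**.

**Remark 5.3.** The values of $\alpha$ on the groups with coefficients are used only in move 6. Suppose that a finite set $X$, together with $K_*(A)$, generates $\underline K(A)$ under addition and the Bockstein operations. Then it suffices to perform move 6 for $x\in X$. So in this situation Proposition 5.2 only needs $\alpha$ to be computable on $K_*$, $\operatorname{Aff}T$ and $K^{\rm alg}$.

**Proof of Theorem B.** Let $\alpha$ be a computable isomorphism of total invariants. It is isometric for $\|\cdot\|$ and $|\cdot|$. Its inverse is therefore computable: search for a preimage, or an approximate preimage, using the fact that equality and upper bounds on distances are c.e.

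The classification theorem and Theorem A give computable embeddings $\varphi:A\to B$ and $\psi:B\to A$ inducing $\alpha$ and $\alpha^{-1}$. By the classification theorem, $\psi\varphi$ and $\varphi\psi$ are approximately inner.

We now run Elliott's intertwining argument, starting from $\varphi_1=\varphi$. Search alternately for coded unitaries $u_n$ and $v_n$ such that $\psi_n=\operatorname{Ad}u_n\circ\psi$ and $\varphi_{n+1}=\operatorname{Ad}v_n\circ\varphi$ satisfy
$$\|\psi_n\varphi_n(a)-a\|<2^{-n}\quad(a\in F_n),\qquad\|\varphi_{n+1}\psi_n(b)-b\|<2^{-n}\quad(b\in G_n).$$
Here $F_n$ and $G_n$ are increasing finite sets of computable points. They contain the first $n$ rational points and satisfy $\varphi_n(F_n)\subseteq G_n$ and $\psi_n(G_n)\subseteq F_{n+1}$.

Each search terminates. We get $\|\varphi_{n+1}(a)-\varphi_n(a)\|<2^{1-n}$ on $F_n$, and likewise for $\psi_n$ on $G_n$. The limits are mutually inverse computable isomorphisms, and $\lim\varphi_n$ induces $\alpha$. ∎

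## 6. When the Elliott invariant suffices

**Proof of Theorem C(1).** Let $\alpha_0$ be a computable isomorphism of Elliott invariants. Choose an isomorphism $\varphi:A\to B$ inducing it, and put $\alpha=\operatorname{Inv}(\varphi)$.

For each $g\in K_{i+1}(A)$ of finite order $d\ge2$, choose $x_g\in K_i(A;\mathbb Z/d)$ with $\beta_dx_g=g$. If $x\in K_i(A;\mathbb Z/n)$ and $\beta_nx=g$, then $d$ divides $n$. In that case $x$ differs from the image of $x_g$ under change of coefficients by an element of $\mu_n(K_i(A))$. So the finitely many classes $x_g$ form a set $X$ as in Remark 5.3.

It is now enough to change $\alpha$ on $K^{\rm alg}$ so as to obtain an isomorphism $\alpha'$ satisfying item 3 of Definition 2.1. Indeed, the classification theorem and Remark 5.3 then give a computable embedding inducing $\alpha'$. Hence $\alpha'$ is computable, and Theorem B applies.

If $\rho(K_0(A))$ is dense in $\operatorname{Aff}T(A)$, then $K^{\rm alg}=K_1$ for both algebras, and we take $\alpha'=\alpha$.

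Otherwise $K_1(A)$ is finitely generated. Write it as a direct sum of cyclic groups generated by the classes of coded unitaries $u_1,\dots,u_r$. Choose coded unitaries $v_l$ close to $\varphi(u_l)$, and write $\varphi(u_l)=v_le^{2\pi ig_l}$. Then
$$\alpha\langle u_l\rangle=\langle v_l\rangle+\operatorname{Th}(\hat g_l).$$

Suppose that $[u_l]$ has finite order $n$. After enlarging the matrices, we can write $u_l^n=\prod_je^{2\pi ih_j}$ and $v_l^n=\prod_je^{2\pi ik_j}$. We may take all $h_j$ and $k_j$ computable, by replacing the exponents with close rational ones and taking the logarithm of the error. The unitary $\varphi(u_l)^n$ equals $v_l^n$ times a product of $n$ unitary conjugates of $e^{2\pi ig_l}$. The determinant of a loop lies in $\rho(K_0(B))$ [HS], so
$$\sum_j\alpha_0(\hat h_j)-\sum_j\hat k_j-n\hat g_l\in\rho(K_0(B)).$$
Every element of $\rho(K_0(B))$ comes from coded projections and so is a computable point of $\operatorname{Aff}T(B)$. Hence $\hat g_l$ is computable, and so is $\alpha\langle u_l\rangle$.

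Define $R:K_1(A)\to K^{\rm alg}(B)$ by $R[u_l]=\operatorname{Th}(\hat g_l)$ if $[u_l]$ has infinite order, and $R[u_l]=0$ otherwise. Put
$$\alpha'\langle u\rangle=\alpha\langle u\rangle-R[u].$$
The map $R$ takes values in the image of $\operatorname{Th}$ and vanishes on torsion. So $\alpha'$ commutes with $\operatorname{Th}$, with the map to $K_1$, and with the maps $\zeta_n$. It is an isomorphism by the five lemma, and every $\alpha'\langle u_l\rangle$ is computable.

Finally, given a coded unitary $u$ and $\varepsilon>0$, use Corollary 3.2 to find integers $m_l$ and a rational $h\in A_{sa}$ with
$$\Big|\langle u\rangle-\sum_lm_l\langle u_l\rangle-\operatorname{Th}(\hat h)\Big|<\varepsilon.$$
Then $\alpha'\langle u\rangle$ is within $\varepsilon$ of $\sum_lm_l\alpha'\langle u_l\rangle+\operatorname{Th}(\alpha_0\hat h)$, which we can compute. ∎

**Proof of Corollary D.** By Theorem C(1), it suffices to show that the identity of the Elliott invariant is computable between any two computable presentations of $A$.

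For a finitely generated K-group, fix codes for a finite generating set in both presentations. Given $x$, search for an expression of $x$ in the generators.

For a torsion-free group of finite rank, fix codes for a maximal independent set $(e_l)$ in both presentations. Given $x$, search for a relation $nx=\sum m_le_l$ with $n\ge1$. Then search for its unique solution in the second presentation.

Since $\rho(K_0(A))$ contains $1$ and separates traces, its linear span is dense in $\operatorname{Aff}T(A)$ by the Hahn–Banach theorem. Given $a$ and $\varepsilon$, search for $x\in K_0(A)$ and $n\ge1$ with $\|\hat a-\rho(x)/n\|<\varepsilon$. Then transfer $x$ to the second presentation. ∎

## 7. The effective Kirchberg embedding theorem

Every nuclear algebra embeds in $\mathcal O_2$ [KP]. Case I of Proposition 5.2 therefore gives:

**(K)** *From a computable presentation of a nuclear algebra, one can compute an embedding of it into $\mathcal O_2$.*

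This makes effective a standard construction of Kirchberg algebras (compare [Rø1, §8.4]).

**Lemma 7.1.** *Let $(C_s)$ be uniformly computably presented nuclear algebras, and let $\lambda_s:C_s\to C_{s+1}$ be uniformly computable homomorphisms, not necessarily injective. There are a computably presented Kirchberg algebra $Q$ and uniformly computable embeddings $j_s:C_s\to Q$ that induce an isomorphism $\varinjlim\underline K(C_s)\to\underline K(Q)$.*

*If every $C_s$ satisfies the UCT, so does $Q$. If every $\lambda_s$ is the identity, then $j_0$ has a computable unital completely positive left inverse.*

*Proof.* Put $Q_s=C_s\otimes\mathcal O_\infty^{\otimes s}$. By (K), these algebras embed uniformly computably in $\mathcal O_2\otimes\mathcal O_\infty^{\otimes\infty}$, which is computably presented by (P2). So they are uniformly computably presented. By (K) again, we can compute embeddings $\gamma_s:Q_s\to\mathcal O_2$.

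Let $S$ be the first generating isometry of $\mathcal O_\infty$, and put $e=1-SS^*$. Since $e\ne0$ and $[e]=0$, there is a unital embedding $\nu:\mathcal O_2\to e\mathcal O_\infty e$. By Theorem A we may take $\nu$ computable. Define $\Lambda_s:Q_s\to Q_{s+1}$ by
$$\Lambda_s(a)=(\lambda_s\otimes\mathrm{id})(a)\otimes(1-e)+1\otimes\nu\gamma_s(a).$$
Let $Q=\varinjlim(Q_s,\Lambda_s)$, and let $j_s$ be the composite $C_s\to Q_s\to Q$.

The second summand makes $\Lambda_s$ injective and full. So $Q$ is simple, nuclear and $\mathcal O_\infty$-stable, and hence a Kirchberg algebra. It is computably presented by (P1) and (P2). The UCT passes to this inductive limit.

The second summand of $\Lambda_s$ factors through $\mathcal O_2$, and $1-e\sim1$. So $\Lambda_s$ acts on total K-theory in the same way as $a\mapsto(\lambda_s\otimes\mathrm{id})(a)\otimes1$. Each inclusion $C_s\to Q_s$ is a $KK$-equivalence. This proves the statement about $\underline K$.

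Suppose finally that every $\lambda_s$ is the identity. Let $\omega$ be the state on $\mathcal O_\infty$ with $\omega(S)=1$. On a reduced word $S_\xi S_\eta^*$ its value is $1$ if only the first generator occurs, and $0$ otherwise. So $\omega$ is computable, and it vanishes on $e\mathcal O_\infty e$. The slice maps $E_s=\mathrm{id}\otimes\omega^{\otimes s}:Q_s\to C_0$ satisfy $E_{s+1}\Lambda_s=E_s$. They define the required left inverse. ∎

**Proof of Theorem E.** Apply Lemma 7.1 with $C_s=A$ and $\lambda_s=\mathrm{id}$. This gives $j_0:A\to Q$ with a computable left inverse $E'$. Let $\omega$ be the analogous computable state on $\mathcal O_2$. Then $E'\otimes\omega$ is a computable unital completely positive left inverse of $j_0\otimes1:A\to Q\otimes\mathcal O_2$.

By [KP], $Q\otimes\mathcal O_2\cong\mathcal O_2$. The isomorphism can be taken computable, by Corollary D or by [EGMM3]. ∎

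## 8. The Elliott invariant does not suffice in general

**Proof of Theorem C(2).** Let $p_e$ be the $e$-th prime, and put
$$P_e=\{f\in C([0,1],M_{p_e}):f(0),f(1)\in\mathbb C1\}.$$
Let $\delta_0,\delta_1:P_e\to\mathbb C$ be the endpoint characters. Matrix-valued polynomials give uniformly computable presentations of these algebras and of their finite tensor products, since the norms are maxima over cubes.

The extension
$$0\to C_0((0,1),M_{p_e})\to P_e\to\mathbb C^2\to0$$
has boundary map $(a,b)\mapsto\pm p_e(a-b)$. Hence $K_0(P_e)=\mathbb Z[1]$ and $K_1(P_e)=\mathbb Z/p_e$. The latter is generated by the class $g_e$ of $t\mapsto\operatorname{diag}(e^{2\pi it},1,\dots,1)$.

With coefficients in $\mathbb Z/p_e$ the boundary map vanishes, so $(\delta_{0*},\delta_{1*})$ identifies $K_0(P_e;\mathbb Z/p_e)$ with $(\mathbb Z/p_e)^2$. In any algebra, write $1_e=\mu_{p_e}[1]$. By search we find a code for the class $\xi_e\in K_0(P_e;\mathbb Z/p_e)$ with
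$$\delta_{0*}\xi_e=0,\qquad\delta_{1*}\xi_e=1_e.$$
The classes $\xi_e$ and $1_e$ generate this group.

Take disjoint c.e. sets $X,Y\subseteq\mathbb N$ that no computable set separates. Enumerate $W=X\cup Y$ in stages $W_s$, with $W_{s+1}\subseteq\{0,\dots,s-1\}$. Put
$$C_s=\bigotimes_{e<s,\ e\notin W_s}P_e.$$
We define two systems of maps $C_s\to C_{s+1}$. Both add the factor $P_s$ unitally, and both apply a character to each factor $P_e$ with $e\in W_{s+1}\setminus W_s$.

* The first system uses $\delta_0$ if $e\in X$, and $\delta_1$ if $e\in Y$.
* The second system always uses $\delta_0$.

Let $Q$ and $Q'$ be the computably presented UCT Kirchberg algebras obtained from these systems by Lemma 7.1. Since $P_e$ is a factor of $C_{e+1}$, we can compute codes for the images $g_e,\xi_e$ in $\underline K(Q)$ and $g'_e,\xi'_e$ in $\underline K(Q')$.

The primes $p_e$ are distinct. So the Künneth theorem gives $K_0(C_s)=\mathbb Z[1]$, and shows that $K_1(C_s)$ is the direct sum of the $K_1$-groups of the factors. Hence both $Q$ and $Q'$ have
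$$K_0=\mathbb Z[1],\qquad K_1=\bigoplus_{e\notin W}\mathbb Z/p_e.$$
The assignments $[1]\mapsto[1]$ and $g_e\mapsto g'_e$ define an isomorphism of Elliott invariants. It is computable, because we can search for an expression of any class in these generators. By the classification theorem, $Q\cong Q'$.

The Künneth theorem also shows that $K_0(Q';\mathbb Z/p_e)$ is generated by $\xi'_e$ and $1_e$, and that $1_e$ has order $p_e$. By construction,
$$\xi_e=0\quad(e\in X),\qquad\xi_e=1_e\quad(e\in Y),\qquad\xi'_e=0\quad(e\in X\cup Y).$$

Suppose that $\Phi:Q\to Q'$ is a computable isomorphism. For each $e$, search for $a_e,b_e\in\mathbb Z/p_e$ with
$$\Phi_*\xi_e=a_e\xi'_e+b_e1_e.$$
The search always terminates. If $e\in X$ then $b_e=0$, and if $e\in Y$ then $b_e=1$. So $\{e:b_e=0\}$ is a computable set separating $X$ from $Y$, a contradiction. ∎

In particular, the torsion hypothesis in Theorem C(1) cannot be dropped.

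**A non-unital remark.** The paper [EM] also asks whether the algebra $\mathcal K$ of compact operators is computably categorical. This has a direct positive answer. In any computable presentation, functional calculus applied to a rational self-adjoint element near a rank-one projection gives a computable rank-one projection $p$. Then $\mathcal Kp$ is a computably presented Hilbert space, so it has a computable orthonormal basis $(e_n)$; see [EM, §2]. The elements $e_me_n^*$ form a computable system of matrix units with dense span. Matching the systems obtained from two presentations gives a computable isomorphism.

## References

* **[CCEGSTW]** J. Carrión, J. Castillejos, S. Evington, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, *Tracially complete C\*-algebras*, arXiv:2310.20594.
* **[CETW]** J. Castillejos, S. Evington, A. Tikuisis, S. White, *Classifying maps into uniform tracial sequence algebras*, arXiv:2006.04485.
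* **[CETWW]** J. Castillejos, S. Evington, A. Tikuisis, S. White, W. Winter, *Nuclear dimension of simple C\*-algebras*, Invent. Math. 224 (2021).
* **[CGSTW]** J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, *Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras*, arXiv:2307.06480.
* **[CP]** J. Cuntz, G. K. Pedersen, *Equivalence and traces on C\*-algebras*, J. Funct. Anal. 33 (1979).
* **[Cu]** J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981).
* **[DL]** M. Dadarlat, T. Loring, *A universal multicoefficient theorem for the Kasparov groups*, Duke Math. J. 84 (1996).
* **[Ea]** C. J. Eagle, *Computability of states and non-computability of traces*, arXiv:2611.28337.
* **[EGM]** C. J. Eagle, I. Goldbring, T. H. McNicholl, *Computable K-theory for C\*-algebras II: AF algebras*, arXiv:2602.06882.
* **[EGMM1]** C. J. Eagle, I. Goldbring, T. H. McNicholl, R. Miller, *Computable K-theory for C\*-algebras: UHF algebras*, arXiv:2501.08526.
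* **[EGMM2]** The same authors, *Non-computability of K-theory for computably presented C\*-algebras*, arXiv:2602.06877.
* **[EGMM3]** The same authors, *Effectively nuclear C\*-algebras*, arXiv:2611.17446.
* **[EM]** C. J. Eagle, T. H. McNicholl, *The computable functional calculus*, arXiv:2606.05456.
* **[Fo]** A. Fox, *Computable presentations of C\*-algebras*, J. Symb. Log. 89 (2024).
* **[Ga1]** J. Gabe, *A new proof of Kirchberg's $\mathcal O_2$-stable classification*, arXiv:1706.03690.
* **[Ga2]** J. Gabe, *Classification of $\mathcal O_\infty$-stable C\*-algebras*, arXiv:1910.06504.
* **[Go]** I. Goldbring, *Computably strongly self-absorbing C\*-algebras*, preprint, 2024.
* **[HR]** J. Hjelmborg, M. Rørdam, *On stability of C\*-algebras*, J. Funct. Anal. 155 (1998).
* **[HS]** P. de la Harpe, G. Skandalis, *Déterminant associé à une trace sur une algèbre de Banach*, Ann. Inst. Fourier 34 (1984).
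* **[KP]** E. Kirchberg, N. C. Phillips, *Embedding of exact C\*-algebras in the Cuntz algebra $\mathcal O_2$*, J. Reine Angew. Math. 525 (2000).
* **[NR]** P. W. Ng, L. Robert, *Sums of commutators in pure C\*-algebras*, arXiv:1504.00046.
* **[Ro]** L. Robert, *Nuclear dimension and sums of commutators*, arXiv:1309.0498.
* **[Rø1]** M. Rørdam, *Classification of nuclear, simple C\*-algebras*, Encyclopaedia Math. Sci. 126, Springer, 2002.
* **[Rø2]** M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).
* **[Sc]** C. Schafhauser, *Subalgebras of simple AF-algebras*, Ann. of Math. 192 (2020).
* **[TW]** A. Toms, W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007).
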